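# Size lower bounds for computing the maximum with two hidden ReLU layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum of $n$ real numbers can be computed exactly by a ReLU network with two hidden layers. The smallest known construction uses $2^{O(n\log n)}$ neurons and compares pairs of inputs in its first layer. The best known lower bound is $\Omega(n^2)$. We prove that every network with such a first layer needs $2^{\Omega(n^{1/4})}$ neurons. With no restriction on the first layer we prove the bound $\Omega(n^3)$, and we improve the known exponent at every larger fixed depth. Weights are arbitrary real numbers throughout.

## 1. Introduction

Let $\mathrm{MAX}_n(x)=\max(x_1,\dots,x_n)$. Every continuous piecewise linear function is a signed sum of maxima of affine functions [WS]. This makes $\mathrm{MAX}_n$ the central example for exact computation by ReLU networks.

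### Previous results

Hertrich, Basu, Di Summa and Skutella [HBDS] conjectured that $\mathrm{MAX}_n$ needs $\lceil\log_2 n\rceil$ hidden layers. Bakaev et al. [BBHSY] disproved this. Rueß et al. [R+] found two-hidden-layer networks for $n\le12$ whose first layer computes pairwise maxima. Brunck, Hertrich, Rueß, Stade and Yehudayoff [BHRSY] then proved that two hidden layers suffice for every $n$. The size of such networks remained open, with the following best bounds.

* **Upper bound.** Zimmermann's Caterpillar Net [Z] has $O(n^2)$ neurons in the first layer and $2^{O(n\log n)}$ in the second. Each first-layer neuron reads at most two inputs.
* **Lower bound.** Safran [S], building on [SRV], proved that two hidden layers require width $\Omega(n^2)$. For $L$ hidden layers he proved the bound $\Omega(n^{1+1/(2^{L-1}-1)})$.

To our knowledge, no superquadratic lower bound was known even for the pairwise architecture of [R+, Z].

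### New results

We allow arbitrary real weights and biases. We also allow skip connections, so each neuron and the affine output may read the inputs and all earlier layers. A network *computes* $\mathrm{MAX}_n$ if it agrees with it on some open set meeting the line $x_1=\dots=x_n$, for example on $(0,1)^n$. These conventions only strengthen the lower bounds.

Call a first-layer neuron *wide* if its weight vector has at least three nonzero entries. In Theorems 1 and 2, consider a network with two hidden layers that computes $\mathrm{MAX}_n$. Let $m$ be its number of wide first-layer neurons and $s$ its number of second-layer neurons.

**Theorem 1.** *There is an absolute constant $c>0$ such that*
$$(m+n)\,\bigl(\log_2(s+2)\bigr)^8\ \ge\ c\,n^3 .$$
*In particular, if every first-layer neuron reads at most two inputs, then $s\ge 2^{\Omega(n^{1/4})}$.*

So the pairwise architecture admits no networks of polynomial, or even quasi-polynomial, size. This remains true if $n^{3-\varepsilon}$ arbitrary neurons are added to the first layer.

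**Theorem 2.** *For every positive integer $C$ there is a $\delta>0$ such that, for all large $n$, $s\le n^C$ implies $m\ge\delta n^3$. In particular, every network with two hidden layers computing $\mathrm{MAX}_n$ has width $\Omega(n^3)$.*

At the same depth, width $O(n^2)$ suffices for arbitrarily good $L_2$ approximation [SRV]. Theorem 2 therefore separates exact from approximate computation of the maximum.

**Corollary 3.** *For fixed $L\ge2$, every network with $L$ hidden layers computing $\mathrm{MAX}_n$ has width $\Omega(n^{\alpha_L})$, where $\alpha_L=1+1/(3\cdot2^{L-3}-1)$.*

The exponents $2,\frac43,\frac87,\dots$ of [S] thus become $3,\frac32,\frac65,\dots$.

We do not prove a superpolynomial bound for a completely unrestricted first layer. We also do not close the gap between $n^{1/4}$ and $n\log n$ in the exponent for pairwise networks.

### Method

We adapt an averaging step from the approach of Jochemko and Ravichandran [JR] to generalized permutahedra. They write these polytopes as signed Minkowski sums of simplices and use the fact that passing to a face is Minkowski linear. They then average over coordinate permutations, which leaves an explicit problem about cardinalities.

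Here the signed Minkowski sums are the second-layer pre-activations, and the segments in each sum form a graph. In Section 3 we split the neurons according to whether a certain Minkowski linear face functional vanishes. Averaging the resulting identity shows that some graph has no small vertex cover. In Sections 4 and 5 we show that, for a small network, passing to a random face makes all vertex covers small.

The averaging is also in the spirit of Minsky and Papert [MP]. The random faces play the role of the random restrictions of [FSS]. Set functions attached to networks were used in [GHL], and the removal of biases in Lemma 4 is as in [HBDS, S].

## 2. Signed Minkowski sums and faces

For a finite set $V$, let $\mathrm{MAX}_V(x)=\max_{i\in V}x_i$. This is the support function of the standard simplex $\Delta_V$. Write $\mathbf 1_U$ for the indicator vector of $U\subseteq V$.

A *pairwise function* on $\mathbb R^V$ has the form
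$$\sum_i y_i x_i+\sum_{\{i,l\}}y_{il}\max(x_i,x_l).$$
It is the support function of the formal signed Minkowski sum $\sum_{1\le|I|\le2}y_I\Delta_I$.

A *presentation on $V$* is an identity on $\mathbb R^V$ of the form
$$\mathrm{MAX}_V=g_0+\sum_{j\in J}c_j|g_j|, \tag{1}$$
together with expressions
$$g_j(x)=\sum_i y_{j,i}x_i+\sum_{\{i,l\}}y_{j,il}\max(x_i,x_l)+\sum_{a\in W}w_{j,a}|a\cdot x|\qquad(j\in J\cup\{0\}).$$
Here $W$ is a finite set of *wide vectors*: vectors with coordinate sum zero and at least three nonzero entries. The presentation is *pairwise* if $W=\emptyset$. For $j\in J$, let $\Gamma_j$ be the graph on $V$ whose edges are the pairs $\{i,l\}$ with $y_{j,il}\ne0$.

For a continuous piecewise linear function $f$, put
$$f^u(x)=\lim_{\varepsilon\downarrow0}\frac{f(u+\varepsilon x)-f(u)}{\varepsilon}.$$
The map $f\mapsto f^u$ is linear. It sends the support function of a polytope to that of its face in direction $u$. Moreover,
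$$|g|^u=\begin{cases}\operatorname{sgn}(g(u))\,g^u,&g(u)\ne0,\\ |g^u|,&g(u)=0.\end{cases} \tag{2}$$

**Lemma 4.** *A network computing $\mathrm{MAX}_n$ can be replaced by a bias-free network that equals $\mathrm{MAX}_n$ on $\mathbb R^n$, without enlarging any layer. The new first-layer weight vectors are among the old ones, are nonzero, and have coordinate sum zero. In particular, a network with two hidden layers gives a presentation on $n$ elements with $|J|\le s$ and $|W|\le m$.*

*Proof.* Choose $u=(t,\dots,t)$ in the open set where the network is correct. By avoiding finitely many values of $t$, we ensure that every first-layer pre-activation vanishing at $u$ has weight sum zero.

Apply $f\mapsto f^u$ to every neuron, using (2) and $\mathrm{ReLU}(z)=(z+|z|)/2$. A neuron whose pre-activation is nonzero at $u$ becomes linear in its inputs, and we absorb it into skip connections. We discard first-layer neurons with zero weight vector. Since $\mathrm{MAX}_n^u=\mathrm{MAX}_n$, this gives the required network.

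For the last assertion, note that a zero-sum vector with at most two nonzero entries is a multiple of some $e_i-e_l$, and that $|x_i-x_l|=2\max(x_i,x_l)-x_i-x_l$. ∎

Let $\emptyset\ne S\subseteq V$. Call $u\in\mathbb R^V$ *admissible for $S$* if

* $u_i=1$ for $i\in S$ and $u_i<1$ for $i\notin S$, and
* $a\cdot u\ne0$ for every $a\in W$ whose support is not contained in $S$.

A generic choice of the coordinates outside $S$ is admissible. For a pairwise presentation, $\mathbf 1_S$ is admissible.

**Lemma 5 (restriction).** *If $u$ is admissible for $S$, there is a presentation on $S$ with index set $\{j\in J:g_j(u)=0\}$ and with the induced graphs $\Gamma_j[S]$. Its wide vectors are the members of $W$ supported in $S$.*

*Proof.* Apply $f\mapsto f^u$ to (1) and set the coordinates outside $S$ to zero. The left side becomes $\mathrm{MAX}_S$. A term $\max(x_i,x_l)$ or $|a\cdot x|$ is unchanged if all its variables lie in $S$, and becomes linear otherwise. By (2), the summands with $g_j(u)\ne0$ can be absorbed into $g_0$. ∎

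We say that the restriction *drops* the indices $j$ with $g_j(u)\ne0$.

## 3. Some neuron has no small vertex cover

**Proposition 6.** *Let $k\ge0$ be an integer and let $|V|\ge4(k+2)^3$. In every pairwise presentation on $V$, some graph $\Gamma_j$ with $j\in J$ has no vertex cover of size at most $k$.*

There is no bound on $|J|$ here. Put $r=k+2$ and $N=2r^3$. By Lemma 5 we may assume that $|V|=2N$. Split $V$ into two *colours* $A$ and $B$, each of size $N$, and put $v=\mathbf 1_A$.

### 3.1 An identity for each ordering pattern

A *pattern* $\pi$ is a sequence of disjoint, possibly empty *blocks* $R_1,R_2,\dots$ with union $V$, such that $R_t\subseteq A$ for odd $t$ and $R_t\subseteq B$ for even $t$. Put $Q_t=R_1\cup\dots\cup R_t$ and $Q_0=\emptyset$. Let $\chi(\pi)=1$ if the first nonempty block lies in $A$, and $\chi(\pi)=0$ otherwise. Define the convex cone
$$C_\pi=\{x:\ x_i\ge x_l\text{ whenever $i$ lies in an earlier block than $l$}\}.$$

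In the interior of $C_\pi$, every pairwise function has constant slope in direction $v$. For $g_j$ this slope is
$$h_j(\pi)=\sum_{i\in A}y_{j,i}+\sum_{\{i,l\}\subseteq A}y_{j,il}+\sum_{\substack{i\in A,\ l\in B\\ i\text{ earlier than }l}}y_{j,il}. \tag{3}$$
This is the Minkowski linear functional that evaluates $v$ on the face selected by $\pi$. We keep only the neurons on which it is nonzero:
$$\varphi_\pi=g_0+\sum_{j\in J:\ h_j(\pi)\ne0}c_j|g_j|.$$

**Lemma 7.** *For every pattern $\pi$:*

*(a) $\displaystyle\sum_{t\text{ odd}}\bigl(\varphi_\pi(\mathbf 1_{Q_t})-\varphi_\pi(\mathbf 1_{Q_{t-1}})\bigr)=\chi(\pi)$.*

*(b) For each $t$, the function $U\mapsto\varphi_\pi(\mathbf 1_{Q_{t-1}\cup U})$ on subsets $U\subseteq R_t$ is a polynomial of degree at most $2$ in the entries of $\mathbf 1_U$.*

*Proof.* Write $C,h_j,\varphi$ for $C_\pi,h_j(\pi),\varphi_\pi$. In $\operatorname{int}C$, the function $\mathrm{MAX}_V$ has slope $\chi(\pi)$ in direction $v$, and the terms omitted from $\varphi$ have slope zero. So $\varphi$ has constant slope $\chi(\pi)$ in direction $v$.

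We claim that near each $x\in\operatorname{int}C$, the function $\varphi$ agrees with a pairwise function. Put
$$J_x=\{j\in J: h_j\ne0,\ g_j(x)=0\},\qquad \rho=\sum_{j\in J_x}c_j|g_j|.$$
On a small open ball $O\subseteq\operatorname{int}C$ around $x$, each $g_j$ with $j\in J\setminus J_x$ and $h_j\ne0$ has constant sign. Hence $\varphi-\rho$ agrees with a pairwise function on $O$. It follows that $\rho$ is affine on every segment in $O$ parallel to $v$.

Let $x'$ be close to $x$, and put $\tau_j=-g_j(x')/h_j$ for $j\in J_x$. All the points $x'+\tau_jv$ then lie in $O$. Whenever $x'+\tau v\in O$, we have
$$\rho(x'+\tau v)=\sum_{j\in J_x}c_j|h_j|\,|\tau-\tau_j|.$$
This function of $\tau$ has no breakpoint. So the coefficients belonging to each value of $\tau_j$ sum to zero, and $\rho(x')=0$. This proves the claim.

(a) Let $F$ be the set of points of $\operatorname{int}C$ that are constant on each block. It is convex and relatively open in the space of block-constant vectors. Pairwise functions are linear on $F$. By the claim, connectedness and continuity, $\varphi$ agrees on $\overline F$ with a single linear form $\lambda$, and $\lambda(v)=\chi(\pi)$. Now (a) follows, because $\mathbf 1_{Q_t}\in\overline F$ and $v=\sum_{t\text{ odd}}(\mathbf 1_{Q_t}-\mathbf 1_{Q_{t-1}})$.

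(b) Consider the alternating sum of a function over the eight vertices of a three-dimensional axis-parallel box. It vanishes for pairwise functions, and it is additive under grid subdivision of the box. By the claim and compactness, it vanishes for $\varphi$ on every such box in $\operatorname{int}C$. Translating by a small interior vector and taking a limit gives the same for every such box in $C$. The cube $\mathbf 1_{Q_{t-1}}+[0,1]^{R_t}$ lies in $C$. So all third mixed differences of the set function vanish, which is (b). ∎

### 3.2 A functional on block sizes

Put $H=r^2+1$. For $1\le t\le r$ define
$$d_t=r(r+1-t),\qquad I_t=\{(t-1)H+1,\dots,(t-1)H+d_t+1\}.$$
Then $\max I_t\le tH$ and $rH+2\le N$. Let
$$\Omega=(\{0\}\cup I_1)\times I_2\times\dots\times I_r .$$
For $p=(p_1,\dots,p_r)\in\Omega$ we also set $p_{-1}=p_0=0$ and $p_{r+1}=p_{r+2}=N$. Below, block $t$ will have size $p_t-p_{t-2}$.

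Call a function on $\Omega$ *marked* if it has the form
$$q(p)\cdot\omega\bigl((p_{t-1})_{t\in M}\bigr), \tag{4}$$
where

* $M\subseteq\{2,\dots,r+2\}$ and $|M|\le r-1$,
* $q$ is a polynomial of degree at most $r$ that is divisible by $p_t-p_{t-2}$ for each $t\in M$, and
* $\omega$ is an arbitrary function.

**Lemma 8.** *The indicator function $[p_1>0]$ is not a sum of marked functions.*

*Proof.* Let $L_{t,z}$, for $z\in I_t$, be the Lagrange basis polynomials for the nodes $I_t$. They have degree $d_t$. Define an operator that eliminates the variable $p_t$:
$$(E_tf)(p_1,\dots,p_{t-1})=\sum_{z\in I_t}L_{t,z}(p_{t-2})\,f(p_1,\dots,p_{t-1},z).$$
If $f$ is a polynomial of degree at most $d_t$ in $p_t$, then $E_t$ substitutes $p_{t-2}$ for $p_t$.

For $f:\Omega\to\mathbb R$ put $\hat f=E_2E_3\cdots E_rf$, which is a function of $p_1$. Define the linear functional
$$\Lambda(f)=E_1\hat f-\hat f(0).$$
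Each $E_t$ preserves functions that do not depend on $p_t$. Hence $\Lambda([p_1>0])=1-0=1$. It remains to show that $\Lambda(f)=0$ for every $f$ of the form (4).

Let $t\ge1$ be minimal with $t+1\notin M$. Then $2,\dots,t\in M$, so $t\le r$. The factor $\omega$ does not depend on $p_t$. Among $E_{t+1},\dots,E_r$, only $E_{t+2}$ has coefficients that depend on $p_t$. So $E_{t+1}\cdots E_rf$ is a polynomial in $p_t$. Its degree is at most $r+d_{t+2}$ if $t+2\le r$, and at most $r$ otherwise. In both cases the degree is at most $d_t$.

If $t=1$, this gives $E_1\hat f=\hat f(0)$. If $t\ge2$, then $t\in M$, so the polynomial is still divisible by $p_t-p_{t-2}$, and $E_t$ annihilates it. In both cases $\Lambda(f)=0$. ∎

### 3.3 Averaging: proof of Proposition 6

Suppose that every $\Gamma_j$ has a vertex cover of size at most $k$. We show that $[p_1>0]$ is a sum of marked functions.

Order $A$ and $B$ independently and uniformly at random. For $p\in\Omega$, let $\pi(p)=(R_1,\dots,R_{r+2})$, where $R_t$ consists of the elements in positions $p_{t-2}+1,\dots,p_t$ of the ordering of its colour. Since $p_2\ge1$, we have $\chi(\pi(p))=[p_1>0]$.

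Let $U(a,b)$ consist of the first $a$ elements of $A$ and the first $b$ elements of $B$. For odd $t\le r+2$ we have $Q_{t-1}=U(p_{t-2},p_{t-1})$ and $Q_t=U(p_t,p_{t-1})$. Define
$$\psi_t(a;p)=\mathbb E\,\varphi_{\pi(p)}\bigl(\mathbf 1_{U(a,p_{t-1})}\bigr).$$

Suppose that $p_{t-2}\le a\le p_t$. Given $\pi(p)$, the set $U(a,p_{t-1})\setminus Q_{t-1}$ is a uniformly random subset of $R_t$ of size $a-p_{t-2}$. By Lemma 7(b), $\psi_t(a;p)$ is therefore a polynomial of degree at most $2$ in $a$ on this range.

We interpolate it at three nodes that do not depend on $p$. Put $a_1=0$, and $a_t=(t-2)H$ for odd $t\ge3$. Let $\ell_{t,a}$ be the Lagrange basis polynomials for the nodes $a\in\{a_t,a_t+1,a_t+2\}$. Taking expectations in Lemma 7(a) gives
$$[p_1>0]=\sum_{t\text{ odd}}\ \sum_{a=a_t}^{a_t+2}\bigl(\ell_{t,a}(p_t)-\ell_{t,a}(p_{t-2})\bigr)\,\psi_t(a;p). \tag{5}$$
Indeed, the three nodes lie in $[p_{t-2},p_t]$ unless $t=1$ and $p_1<2$. In that case both endpoints are themselves nodes, so the interpolation formula holds trivially. The coefficient of each node $a>p_1$ is then zero.

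Fix $t$ and $a$. The coefficient in (5) has degree at most $2$ and is divisible by $p_t-p_{t-2}$. It vanishes on $\Omega$ unless $p_{t-2}\le a\le p_t$, so we need only describe $\psi_t(a;p)$ for such $p$.

The contribution of $g_0$ to $\psi_t(a;p)$ depends only on $p_{t-1}$. Multiplied by the coefficient, it is marked with $M=\{t\}\setminus\{1\}$.

The contribution of an index $j\in J$ is the expectation of
$$X=c_j\,\bigl|g_j(\mathbf 1_{U(a,p_{t-1})})\bigr|\cdot[\,h_j(\pi(p))\ne0\,].$$
Let $Z$ be a vertex cover of $\Gamma_j$ with $|Z|\le k$. Cut $R_t$ into two pieces, formed by the positions at most $a$ and the positions greater than $a$. Call these two pieces and the other blocks *cells*. We condition on the map $\kappa$ that records the cell of each element of $Z$. Put
$$M=\{t'\ge2:\ t'=t,\text{ or $\kappa$ places an element of $Z$ in }R_{t'}\}.$$
Then $|M|\le k+1=r-1$.

*The probability of $\kappa$.* With $(z)_i$ denoting the falling factorial, a colour-preserving assignment $\kappa$ has probability
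$$\Pr[\kappa]=\frac{\prod_{\text{cells }D}(|D|)_{|\kappa^{-1}(D)|}}{(N)_{|Z\cap A|}\,(N)_{|Z\cap B|}}.$$
This is a polynomial in $p$ of degree at most $k$. It is divisible by $p_{t'}-p_{t'-2}$ for each $t'\in M\setminus\{t\}$.

*The conditional expectation.* Every edge of $\Gamma_j$ meets $Z$. By (3), $X$ is therefore determined by the following initial segments of the two orderings:

* the first $a$ elements of $A$ and the first $p_{t-1}$ elements of $B$;
* for each element of $Z$, lying say in $R_{t'}$, the first $p_{t'-1}$ elements of the opposite colour.

Each segment is a union of cells, so $\kappa$ determines which elements of $Z$ it contains. Its length then determines how many other elements it contains. Given $\kappa$, the induced orderings of $A\setminus Z$ and $B\setminus Z$ are still uniform and independent. Hence, wherever $\Pr[\kappa]>0$, the value $\mathbb E[X\mid\kappa]$ depends on $p$ only through $(p_{t'-1})_{t'\in M}$. Call this function $\omega$, and set it to zero at any remaining arguments.

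The product
$$\bigl(\ell_{t,a}(p_t)-\ell_{t,a}(p_{t-2})\bigr)\cdot\Pr[\kappa]\cdot\omega$$
is marked, since its polynomial factor has degree at most $k+2=r$ and has all the required divisors. Summing over $\kappa$, $j$, $a$ and $t$ writes (5) as a sum of marked functions. This contradicts Lemma 8. ∎

## 4. Proof of Theorem 1

Put $b=\lceil\log_2(s+2)\rceil$. We first show that a *pairwise* presentation on $n$ elements with $|J|\le s$ satisfies
$$n=O(b^4). \tag{6}$$

**Step 1: removing large matchings.** Put $T=8(b+2)$, $\theta=1/(2T)$ and $\nu=4T^2$. Call an index *large* if its current graph has a matching with $\nu$ edges. An index that is large after a restriction was large before it.

Perform the following operation $T$ times, where $V$ is the current ground set. Form $Y\subseteq V$ by including each element independently with probability $\theta$. Choose a uniformly random subset $D\subseteq Y$. Restrict to $V\setminus D$ using $u=\mathbf 1_{V\setminus D}$. If the ground set becomes empty, discard all indices.

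Let $j$ be large at the start of a round. The set $Y$ contains an edge of $\Gamma_j$ with probability at least $1-(1-\theta^2)^\nu\ge1/2$. Fix such a $Y$, an edge $\{i,l\}\subseteq Y$, and the set $D\setminus\{i,l\}$. The four possible values of $g_j(\mathbf 1_{V\setminus D})$ have alternating sum $\pm y_{j,il}\ne0$, so at least one is nonzero. Thus the round drops $j$ with probability at least $1/8$.

The probability that a large index remains at the end is at most $s(7/8)^T\le se^{-(b+2)}<1/4$. The expected number of deleted elements is at most $nT\theta/2=n/4$. So more than $n/2$ elements are deleted with probability at most $1/2$.

Some outcome therefore gives a pairwise presentation on $n'\ge n/2$ elements with no large index. The endpoints of a maximal matching give each remaining $\Gamma_j$ a vertex cover $Z_j$ with $|Z_j|\le2\nu$.

**Step 2: shrinking the covers.** Put $K=4(b+2)^3$, and suppose that $n'\ge4e\nu K/b$. In particular $n'\ge K$. For a uniformly random $K$-element subset $S$,
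$$\Pr\bigl[|S\cap Z_j|\ge b\bigr]\le\binom{2\nu}{b}\Bigl(\frac K{n'}\Bigr)^b\le\Bigl(\frac{2e\nu K}{bn'}\Bigr)^b\le2^{-b}.$$
Since $s<2^b$, some $S$ meets every $Z_j$ in fewer than $b$ elements. Restricting to $S$ contradicts Proposition 6 with $k=b$. Hence $n\le2n'<8e\nu K/b=O(b^4)$, which proves (6).

**Step 3: removing wide vectors.** Now take the presentation from Lemma 4, with $|W|\le m$. Select each of the $n$ elements independently with probability $\eta=\frac12\sqrt{n/(m+n)}$. The expected number of wide vectors supported in the selected set is at most $m\eta^3\le\eta n/4$.

Delete one element from each such support. For some outcome, the remaining set $S$ contains the support of no wide vector and satisfies
$$|S|\ge\tfrac34\eta n=\tfrac38\sqrt{n^3/(m+n)}.$$
Lemma 5 gives a pairwise presentation on $S$, so $|S|=O(b^4)$ by (6). Squaring proves Theorem 1. ∎

## 5. Proof of Theorem 2

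Theorem 1 gives the cubic bound up to a factor $(\log n)^8$. To remove this factor, we simplify the graphs before eliminating the last wide vectors. Define the constants
$$\nu=12C+1,\qquad K=4(2\nu+2)^3,\qquad \delta=\frac1{32K^3}.$$
Suppose that $n$ is large, $s\le n^C$ and $m\le\delta n^3$. Take the presentation from Lemma 4.

**Step 1: reducing to supports of size three.** Put $n_1=\lfloor n^{1/5}\rfloor$, so that $s\le n_1^{6C}$. Choose a uniformly random subset of size $n_1$, and count the wide vectors supported in it.

The expected number with at least four nonzero entries is at most $n^3(n_1/n)^4=o(1)$. The expected number with exactly three is at most $\delta n_1^3$. By Markov's inequality and Lemma 5, there is a presentation on $n_1$ elements with at most $2\delta n_1^3$ wide vectors, each having exactly three nonzero entries.

**Step 2: removing dense graphs.** Call an index *dense* if its current graph has more than $n_1^{3/2}$ edges. For a pair $\{i,l\}$ in the current ground set $V$, consider the points
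$$u(\tau)=\mathbf 1_{V\setminus\{i,l\}}+\tau e_i .$$

If the support of $a\in W$ meets $\{i,l\}$, then $a\cdot u(0)=-(a_i+a_l)\ne0$. This holds because no nonempty proper subset of the three nonzero entries of $a$ sums to zero. If the support misses $\{i,l\}$, then $a\cdot u(\tau)=0$ for all $\tau$.

Hence, for small $\varepsilon>0$, the points $u(-\varepsilon),u(0),u(\varepsilon)$ are admissible for $V\setminus\{i,l\}$. For $|\tau|\le\varepsilon$ we also have
$$g_j(u(\tau))=y_{j,il}\max(\tau,0)+(\text{an affine function of }\tau).$$
So if $\{i,l\}$ is an edge of $\Gamma_j$, then $g_j$ is nonzero at one or more of the three points.

Choose the pair uniformly at random, choose one of its three points uniformly at random, and restrict. Each dense index is dropped with probability at least
$$\tfrac13\,n_1^{3/2}\Big/\binom{n_1}{2}\ \ge\ \tfrac12\,n_1^{-1/2}.$$
Repeat this $\lfloor n_1/4\rfloor$ times. Graphs only lose edges, so the expected number of dense indices left is at most
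$$n_1^{6C}\exp\bigl(-\tfrac12\lfloor n_1/4\rfloor\,n_1^{-1/2}\bigr)<1.$$
We obtain a presentation on at least $n_1/2$ elements with no dense index.

**Step 3: passing to constant size.** Choose a uniformly random $K$-element subset $S$ of the remaining ground set. The probability that some $\Gamma_j[S]$ has a matching with $\nu$ edges is at most
$$n_1^{6C}\,(n_1^{3/2})^\nu\,(2K/n_1)^{2\nu}=(2K)^{2\nu}n_1^{-1/2}=o(1).$$
The probability that $S$ contains the support of a wide vector is at most $2\delta n_1^3(2K/n_1)^3=1/2$.

Choose $S$ avoiding both events. Lemma 5 gives a pairwise presentation on $K$ elements in which every graph has a vertex cover of size at most $2\nu$. This contradicts Proposition 6 and proves the first assertion of Theorem 2. The width bound follows by taking $C=3$. ∎

## 6. Proof of Corollary 3

We use Safran's layer-removal argument [S], with Theorem 2 as the new base case. We show by induction on $L$ that the width $w$ satisfies $w+n\ge c_Ln^{\alpha_L}$ for all $n\ge1$, with some constant $c_L>0$. For $L=2$ this follows from Theorem 2.

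Let $L\ge3$, and normalize the network by Lemma 4. Every first-layer weight vector then has at least two nonzero entries. Choosing two of them for each neuron defines a graph on the inputs with at most $w$ edges. By Turán's theorem, it has an independent set $S$ with $|S|\ge n^2/(2w+n)$.

No first-layer weight vector is supported in $S$. So there is a point $u$, with its maximum attained exactly on $S$, at which no first-layer pre-activation vanishes. Apply $f\mapsto f^u$ and set the coordinates outside $S$ to zero. The first layer becomes linear, leaving a network for $\mathrm{MAX}_S$ with $L-1$ hidden layers and width at most $w$.

With $\alpha=\alpha_{L-1}$, the induction hypothesis gives
$$w+n\ \ge\ w+|S|\ \ge\ c_{L-1}\Bigl(\frac{n^2}{2(w+n)}\Bigr)^{\alpha}.$$
Thus $w+n\ge c_Ln^{2\alpha/(1+\alpha)}$, and $2\alpha/(1+\alpha)=\alpha_L$. Since $\alpha_L>1$, we conclude that $w=\Omega(n^{\alpha_L})$. ∎

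## References

[BBHSY] E. Bakaev, F. Brunck, C. Hertrich, J. Stade, A. Yehudayoff. Better neural network expressivity: subdividing the simplex. STOC 2026; arXiv:2505.14338.

[BHRSY] F. Brunck, C. Hertrich, K. Rueß, J. Stade, A. Yehudayoff. Two ReLU layers is all you need. arXiv:2610.28587, 2026.

[FSS] M. Furst, J. Saxe, M. Sipser. Parity, circuits, and the polynomial-time hierarchy. *Math. Systems Theory* 17 (1984).

[GHL] M. Grillo, C. Hertrich, G. Loho. Depth-bounds for neural networks via the braid arrangement. NeurIPS 2025; arXiv:2502.09324.

[HBDS] C. Hertrich, A. Basu, M. Di Summa, M. Skutella. Towards lower bounds on the depth of ReLU neural networks. *SIAM J. Discrete Math.* 37 (2023).

[JR] K. Jochemko, M. Ravichandran. Generalized permutahedra: Minkowski linear functionals and Ehrhart positivity. *Mathematika* 68 (2022); arXiv preprint, 2019.

[MP] M. Minsky, S. Papert. *Perceptrons.* MIT Press, 1969.

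[R+] K. Rueß, G. Averkov, F. Brunck, M. Grillo, C. Hertrich, G. Loho, J. Stade, M. Stargalla, M. Sun, M. Winter. Shallower ReLU network representations via exact linear algebra. arXiv:2607.21651, 2026.

[S] I. Safran. A depth hierarchy for computing the maximum in ReLU networks via extremal graph theory. COLT 2026; arXiv:2601.01417.

[SRV] I. Safran, D. Reichman, P. Valiant. How many neurons does it take to approximate the maximum? SODA 2024.

[WS] S. Wang, X. Sun. Generalization of hinging hyperplanes. *IEEE Trans. Inform. Theory* 51 (2005).

[Z] J. P. Zimmermann. Two hidden layers suffice: the Caterpillar Net. arXiv:2610.26795, 2026.
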